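\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Fin}{Fin}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bs}{\mathbf s}
\newcommand{\rs}{\mathord{\restriction}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thms}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{quest}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Dependent theories and ultrapowers in the Sacks models}
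\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in the iterated Sacks model a complete countable theory is dependent (NIP) if and only if all ultrapowers of its countable models associated with P-points are isomorphic. In the unstable case none of these ultrapowers is saturated. In the side-by-side Sacks model the dividing line moves from dependence to stability. This answers a question of Farah and Shelah, positively in one model and negatively in the other. In both models, an unstable reduced product modulo $\Fin$ is never an ultraproduct.
\end{abstract}

\maketitle

How much does an ultrapower remember about its ultrafilter? Under the Continuum Hypothesis (CH), an ultraproduct of countable structures associated with a nonprincipal ultrafilter on $\bbN$ is saturated, and by Keisler's theorem it remembers only its theory (\cite[\S 6.1]{CK}). For ultrapowers of stable structures this remains true in ZFC (\cite[Theorem~5.6]{FHS}). If CH fails, however, every unstable countable structure has $2^{\fc}$ nonisomorphic ultrapowers (\cite{FS1}). This count makes no distinction between unstable theories. It treats the ordering of $\bbN$ exactly as it treats full arithmetic.

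The ultrafilters used in \cite{FS1} are built in order to be told apart. While comparing ultrapowers with reduced powers in \cite{FS2}, Farah and Shelah were led to ultrafilters that are as much alike as possible, the selective ultrafilters in the Sacks models. They asked whether, in either the iterated or the side-by-side Sacks model, any two $\aleph_1$-generated selective ultrafilters give isomorphic ultrapowers of $(\bbN,\leq)$ (\cite[Question~8.2]{FS2}). They also raised the same question for other theories with the order property.

We answer this for all countable theories. In the iterated model the answer is governed by the independence property.

\begin{theorem}\label{T.A}
In the iterated Sacks model, the following are equivalent for every complete theory $T$ in a countable language.
\begin{enumerate}
\item $T$ is dependent.
\item Whenever $\cU$ and $\cV$ are P-points, $A_n$ and $B_n$ are countable structures, and $\prod_{\cU}A_n$ and $\prod_{\cV}B_n$ are models of $T$, these two ultraproducts are isomorphic.
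\item There are two isomorphic ultraproducts as in (2) for which $\cU$ and $\cV$ are not nearly coherent.
\end{enumerate}
\end{theorem}

In this model $\fc=\aleph_2$, and the nonstandard part of a P-point ultrapower of $\bbN$ has coinitiality $\aleph_1$. An unstable ultraproduct as in (2) is therefore not saturated, and the isomorphisms have to come from another source. Theorem~\ref{T.A} singles out a canonical model of cardinality $\aleph_2$ for each dependent theory with infinite models. This covers linear orders, Presburger arithmetic, and real closed, $p$-adically closed, and algebraically closed valued fields. By \cite{FS1}, some restriction on the ultrafilters is unavoidable.

In the other Sacks model a linear order already suffices to detect the ultrafilter.

\begin{theorem}\label{T.B}
In the side-by-side Sacks model, the following are equivalent for every countable structure $A$.
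\begin{enumerate}
\item The theory of $A$ is stable.
\item All ultrapowers of $A$ associated with ground-model P-points are isomorphic.
\item There are ground-model P-points $\cU$ and $\cV$, not nearly coherent, such that $\prod_{\cU}A\cong\prod_{\cV}A$.
\end{enumerate}
\end{theorem}

For selective ultrafilters we obtain a complete classification.

\begin{corollary}\label{C.C}
Suppose that $A$ is a countable structure and $\cU$ and $\cV$ are selective ultrafilters.
\begin{enumerate}
\item In the iterated Sacks model, $\prod_{\cU}A\cong\prod_{\cV}A$ if and only if $A$ has a dependent theory or $\cU\cong\cV$.
\item In the side-by-side Sacks model, if $\cU$ and $\cV$ come from the ground model, then $\prod_{\cU}A\cong\prod_{\cV}A$ if and only if $A$ has a stable theory or $\cU\cong\cV$.
\end{enumerate}
In particular, the answer to \cite[Question~8.2]{FS2} is positive in the first model and negative in the second.
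\end{corollary}

That question was proposed as a test for another one, left open in \cite[\S 8]{FS2}: is $\cP(\bbN)/\Fin$ an ultraproduct in one of the Sacks models? It is not.

\begin{theorem}\label{T.D}
The following hold in both Sacks models.
\begin{enumerate}
\item A reduced product $\prod_{\Fin}A_n$ of countable structures is isomorphic to an ultraproduct associated with a nonprincipal ultrafilter on $\bbN$ if and only if its theory is stable.
\item If $\cI\supseteq\Fin$ is a proper analytic ideal, then $\cP(\bbN)/\cI$ is not isomorphic to such an ultraproduct of Boolean algebras.
\end{enumerate}
\end{theorem}

The analogue of (1) in a forcing extension designed for the purpose is due to De Bondt, Farah, and Vignati (\cite{DFV}), who refined a result of \cite{FS2}. The stable case of (1) is their ZFC theorem.

Theorem~\ref{T.A} is the main result. Shelah used the independence property to prevent ultrapowers from being isomorphic in \cite{Sh326}, and he characterized dependence by uniqueness properties of models in \cite{Sh900}. Isomorphisms of ultrapowers in the absence of CH were studied in \cite{GS} and \cite{Go}, where two structures are compared along a single, suitably chosen, ultrafilter. The plan of extending an isomorphism through intermediate models of CH comes from work on $\cP(\bbN)/\Fin$ in the Cohen model (\cite{SS}, \cite{DH}). There the type of a new element over an intermediate model is controlled by countably generated ideals. Here it is controlled by a Ramsey theorem combined with dependence.

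\subsection*{Notation}
Languages are countable, and finite structures count as countable. Ultrafilters are nonprincipal and live on $\bbN$ unless another countable set is specified. Variables may stand for tuples. As in \cite{FS2}, $X\Subset Y$ says that $X$ is a finite subset of $Y$. Both Sacks models are extensions of a model $V$ of CH. The \emph{iterated} model is obtained by the countable support iteration of Sacks forcing of length $\omega_2$, and the \emph{side-by-side} model by the countable support product of at least $\aleph_2$ copies of it. A P-point of an inner model is identified with the filter that it generates.

\subsection*{Rough outline}
Background is collected in \S\ref{S.games} and \S\ref{S.prisms}. In \S\ref{S.canonical} we put names for elements of an ultraproduct into a canonical form, and show that a canonical name can be moved from one P-point to another. This part works for every theory. Dependence enters in \S\ref{S.dependent}, where we show that the moved name has the correct type over all earlier stages of the iteration. In \S\ref{S.recover} we recover the ultrafilter from the ultraproduct in the remaining cases. The theorems are assembled in \S\ref{S.proofs}, and \S\ref{S.concluding} contains an application and some questions.

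\section{Dependence, P-points, and games}\label{S.games}

\subsection{Dependence}
For a formula $\varphi(x,y)$ and $\eta\subseteq\{1,\dots,k\}$ let
\[
\varphi_\eta(x_1,\dots,x_k):=(\exists y)\Bigl(\bigwedge_{i\in\eta}\varphi(x_i,y)\wedge\bigwedge_{i\notin\eta}\neg\varphi(x_i,y)\Bigr).
\]
A $k$-tuple is \emph{shattered} by $\varphi$ if it satisfies all the $\varphi_\eta$. A complete theory is \emph{dependent} if for every $\varphi$ there is $k$ such that $\varphi$ shatters no $k$-tuple in its models. Otherwise it has the \emph{independence property} (see \cite{Si}). Nothing beyond this definition will be needed.

\subsection{Near coherence}
Two ultrafilters are \emph{nearly coherent} if some finite-to-one image of one equals some finite-to-one image of the other (\cite{Bl}). Nearly coherent selective ultrafilters are isomorphic. Near coherence can be tested on partitions into intervals. Hence an $\bbN^\bbN$-bounding forcing that preserves two ultrafilters does not affect whether they are nearly coherent.

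In round $j$ of the game $G(\cV)$, player I plays $Y_j\in\cV$ and player II answers with $a_j\Subset Y_j$. Player II wins if $\bigcup_j a_j\in\cV$. If $\cV$ is a P-point then I has no winning strategy (Galvin and McKenzie; see \cite[\S 4.4]{BJ}). In $G(\cV,\cW)$ the players alternate between rounds of $G(\cV)$ and of $G(\cW)$, and II has to win both games. Games of this kind were studied by Eisworth (\cite{Ei}). We include a proof of the fact that we need.

\begin{lemma}\label{L.game}
If the P-points $\cV$ and $\cW$ are not nearly coherent, then I has no winning strategy in $G(\cV,\cW)$.
\end{lemma}

\begin{proof}
Fix a strategy. It has only countably many moves, so there are $Y\in\cV$ and $Y'\in\cW$ almost included in all of its moves in the respective games. Choose $0=\ell_0<\ell_1<\dots$ so that, whenever II has made at most $i$ moves and all of them are subsets of $\ell_i$, the next move of I includes $Y\setminus\ell_{i+1}$ or $Y'\setminus\ell_{i+1}$, as appropriate. Let $p(n)=i$ for $n\in[\ell_i,\ell_{i+1})$.

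Each of $\lfloor p/2\rfloor$ and $\lceil p/2\rceil$ sends $\cV$ and $\cW$ to distinct ultrafilters. By shrinking $Y$ and $Y'$ we can therefore arrange that $|p(n)-p(n')|\geq2$ for $n\in Y$ and $n'\in Y'$, and that $\ell_1\leq\min Y<\min Y'$. The increasing enumeration of $Y\cup Y'$ breaks into maximal finite runs, alternately from $Y$ and from $Y'$. Player II may legally play these runs, and she wins by doing so.
\end{proof}

\section{Background on cubes and prisms}\label{S.prisms}

For a nonempty countable set $Z$ let $X_Z:=(2^\bbN)^Z=2^{Z\times\bbN}$, with a fixed compatible metric. Elements of $Z\times\bbN$ are \emph{bits}, and $\{\xi\}\times\bbN$ is the \emph{row}~$\xi$. For $L\Subset Z\times\bbN$ and $\sigma\in2^L$, the set $[\sigma]:=\{t\mid t\rs L=\sigma\}$ is an \emph{$L$-cell}.

\subsection{Cubes}
A \emph{cube} is a product $\prod_{\xi\in Z}P_\xi$ of perfect sets. We use two standard devices.

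The first is \emph{shrinking cell by cell}. Suppose that a property of cubes is inherited by subcubes and that every subcube of $P$ has a subcube with this property. Then $P$ has a subcube that meets the same $L$-cells as $P$ and whose intersection with each of them has the property. One treats the cells in turn, shrinking the relevant clopen piece of each factor.

The second is \emph{fusion}. Suppose that the cubes $P_j$ decrease and the finite sets $L_j$ increase to $Z\times\bbN$. Suppose also that $P_{j+1}$ meets the same $L_j$-cells as $P_j$, and that in each of the first $j$ rows every pattern of $P_{j+1}$ on $L_j$ has two distinct extensions to a pattern of $P_{j+1}$ on $L_{j+1}$. Then $\bigcap_jP_j$ is a cube.

Given clopen sets $C_n$, call $Y\subseteq\bbN$ \emph{homogeneous on $P$} if either $P\subseteq C_n$ for all $n\in Y$, or $P\cap C_n=\emptyset$ for all $n\in Y$. The following is the Halpern--L\"auchli theorem for infinitely many trees, applied to the colouring that records membership in $C_n$ on the $n$-th of a sufficiently sparse set of levels.

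\begin{thms}[Laver, \cite{La}]
For every cube $P$ and every sequence of clopen sets, some infinite set is homogeneous on a subcube of $P$. \qed
\end{thms}

The passage to P-points follows an argument of Zapletal (\cite{Za}).

\begin{lemma}\label{L.Laver}
If $\cU$ is a P-point, then the homogeneous set in Laver's theorem can be found in $\cU$.
\end{lemma}

\begin{proof}
The sets homogeneous on some subcube of $P$ generate an analytic ideal $\cJ\supseteq\Fin$. Assume that the lemma fails, so that $\cJ\cap\cU=\emptyset$.

Call a subset of $\cP(\bbN)$ small if it is covered by countably many closed sets disjoint from $\cU$. We claim that $\cJ$ is small. Otherwise, fix a continuous surjection $\Phi\colon\bbN^\bbN\to\cJ$ and remove all basic open sets with small image. What remains is a nonempty closed set $F$, and the image of each nonempty relatively open subset of $F$ has a member of $\cU$ in its closure. In $G(\cU)$, let I maintain a basic open set that meets $F$ and play such a member $Y_j$. After II plays $a_j$, he passes to a smaller basic open set that meets $F$ and all of whose $\Phi$-values include $a_j$. In the end $\bigcup_ja_j\in\cJ$. This is a winning strategy for I, which is impossible.

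Thus $\cJ$ is included in a proper $F_\sigma$ ideal. By \cite{Ma} there is a lower semicontinuous submeasure $\mu$ that is finite on $\cJ$ and satisfies $\mu(\bbN)=\infty$. We construct a fusion sequence below $P$. If $P_j$ meets $e$ many $L_j$-cells, choose $a\Subset\bbN$ with $\mu(a)>j2^e$. Shrink cell by cell to get $P_{j+1}$ whose intersection with each $L_j$-cell is inside or outside of each $C_n$, for $n\in a$. There are at most $2^e$ traces $C_n\cap P_{j+1}$, so they all coincide for $n$ in some $a_j\subseteq a$ with $\mu(a_j)>j$. By Laver's theorem, the union of infinitely many of the $a_j$ is homogeneous on a subcube of $\bigcap_jP_j$. This union has infinite submeasure, a contradiction.
\end{proof}

\subsection{Charts and prisms}
Now let $Z$ be a countable set of ordinals. We write $t\rs\xi$ for the restriction of $t\in X_Z$ to the rows below $\xi$. For $t\neq t'$, let $\Delta(t,t')$ be the first row in which they differ. A \emph{chart} on $Z$ is a continuous injection $\iota\colon X_Z\to X_Z$ that preserves $\Delta$, and its range is a \emph{prism}. These are the projection-keeping maps and iterated perfect sets of \cite{Ka} and \cite{CP}. Every cube is a prism. A chart \emph{fixes} $L$ if it maps each $L$-cell into itself.

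\begin{definition}
A tuple of points of $X_Z$ is \emph{$L$-regular} if any two distinct entries $t,t'$ differ at a bit of $L$ that lies in the row $\Delta(t,t')$. The set of $L$-regular tuples, of a length clear from the context, is denoted $R_L$. An \emph{$L$-transversal} is an $L$-regular family $(d^\sigma\mid\sigma\in2^L)$ with $d^\sigma\in[\sigma]$.
\end{definition}

The sets $R_L$ are compact and increase with $L$, and every finite tuple belongs to one of them.

\begin{lemma}\label{L.charts}
\begin{enumerate}
\item A chart that fixes $L$ maps $R_L$ into itself. An arbitrary chart maps $R_L$ into some $R_{L'}$.
\item The $L$-transversals form a cube, and every $L$-regular tuple consists of entries of a transversal. For every subcube of this cube, some chart fixes $L$ and sends all transversals into the subcube.
\item Suppose that the finite sets $L_j$ increase to $Z\times\bbN$, the chart $\iota_j$ fixes $L_j$, and $\kappa_j:=\iota_0\circ\dots\circ\iota_{j-1}$ maps every $L_j$-cell to a set of diameter less than $2^{-j}$. Then $\kappa:=\lim_j\kappa_j$ is a chart, and for every $j$ we have $\kappa=\kappa_j\circ\rho_j$ for a chart $\rho_j$ that fixes $L_j$.
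\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first part is clear. For the second, the $L$-regular pairs with a given value $\xi$ of $\Delta$ form a compact set. Their images are therefore separated by finitely many bits of row $\xi$.

(2) In a transversal, $d^\sigma_\xi$ depends only on the restriction $\nu$ of $\sigma$ to the rows $\leq\xi$. These values can be chosen independently, subject only to agreeing with $\nu$ on row $\xi$. This identifies the set of transversals with a cube $\prod_{\xi,\nu}P_{\xi,\nu}$, and shows that every regular tuple extends to a transversal. Given a subcube, fix homeomorphisms $\lambda_{\xi,\nu}$ of $P_{\xi,\nu}$ onto its factors. Let $\iota(t)_\xi:=\lambda_{\xi,\nu}(t_\xi)$, where $\nu$ is the restriction of $t\rs L$ to the rows $\leq\xi$. This chart is as required.

(3) For $i\geq j$ the chart $\kappa_j^{-1}\circ\kappa_i$ fixes $L_j$. Hence the convergence is uniform. The map $\rho_j:=\kappa_j^{-1}\circ\kappa$ maps each $L_j$-cell into itself and preserves equality of initial segments. It therefore preserves $\Delta$ on $L_j$-regular pairs. Every pair is $L_j$-regular for some $j$, so $\kappa$ is a chart, and then so is each $\rho_j$.
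\end{proof}

\subsection{The two Sacks models}\label{S.facts}
We take $\bbP_\delta$ to be the set of prisms supported by countable subsets of $\delta$. A prism on $Z'$ extends a prism $Q$ on $Z$ if $Z'\supseteq Z$ and its projection to $X_Z$ is included in $Q$. This is equivalent to the Sacks iteration of length $\delta$ (\cite{Ka}, \cite{CP}). The conditions of the product are cubes. In either case the Sacks reals are denoted $\bs_\xi$, and in the iteration $V_\alpha:=V[\bs\rs\alpha]$. The following facts are standard (\cite{BL}, \cite{Ba}, \cite{Ka}).
\begin{enumerate}
\item[(S1)] For $\alpha<\omega_2$, CH holds in $V_\alpha$, $\bs_\alpha\notin V_\alpha$, and $V_{\omega_2}$ is an iterated Sacks model over $V_\alpha$. No new reals appear at limit stages of uncountable cofinality.
\item[(S2)] Both forcings are proper, have the $\aleph_2$-chain condition, and have the Sacks property. In particular they are $\bbN^\bbN$-bounding, and every new meager set is covered by an old one. Every name for a real is, below a dense set of conditions, a continuous function of the Sacks reals.
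\item[(S3)] Given finitely many reals, ultrafilters, and functions from reals to reals in the extension, there is an intermediate model $W$ that contains the reals and the restrictions to $W$ of the ultrafilters and functions. P-points can be made to restrict to P-points of $W$. In the iteration $W=V_\alpha$ with $\alpha<\omega_2$. In the product $W=V[\bs\rs S]$ with $S\in V$ of cardinality $\aleph_1$.
\end{enumerate}
By (S2) and Lemma~\ref{L.Laver}, both forcings preserve P-points.

We identify a chart $\iota$ on $Z$ with the condition given by its range. Its \emph{generic point} is $s:=\iota^{-1}(\bs\rs Z)$. For $\xi\in Z$ we have
\begin{equation}\label{Eq.generic}
s\rs\xi\in V_\xi\qquad\text{and}\qquad s_\xi\notin V_\xi.
\end{equation}
A continuous function $g$ on $X_Z$ \emph{reads} a name $\dot x$ if $\iota$ forces $\dot x=g(s)$.

For $Z'\supseteq Z$, extend $\iota$ by the identity on the new rows. Composing this extension with a chart $\lambda$ on $Z'$ gives a \emph{refinement} of $\iota$, which is said to fix $L$ if $\lambda$ does. Its \emph{link} is the map $\pi\colon X_{Z'}\to X_Z$ given by $\pi(t):=\lambda(t)\rs Z$. The link sends the generic point of the refinement to the generic point of $\iota$. Every condition below $\iota$ is the range of a refinement.

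\begin{lemma}\label{L.reading}
Given a chart on $Z$, a set $L\Subset Z\times\bbN$, and a name $\dot x$ for an element of $\bbN^\bbN$, there is a refinement that fixes $L$ and on which $\dot x$ is read by a continuous function $g$. If $\dot x(n)$ is a $\bbP_\xi$-name, then $g(t)(n)$ depends only on $t\rs\xi$.
\end{lemma}

\begin{proof}
It suffices to treat one $L$-cell $[\sigma]$ at a time. By (S2) there are $Z'\supseteq Z$ and a continuous $\Delta$-preserving injection $\lambda$ of $[\sigma]\subseteq X_{Z'}$ into itself on whose range $\dot x$ is read continuously. Extend $\lambda$ to $X_{Z'}$ as follows. If $t\notin[\sigma]$, let $\zeta$ be the first row in which $t$ disagrees with $\sigma$, and pick $t'\in[\sigma]$ with $t'\rs\zeta=t\rs\zeta$. Let $\lambda(t)$ agree with $\lambda(t')$ below $\zeta$ and with $t$ on the other rows. This is a chart that fixes $L$.

If the last sentence failed, there would be two cells with the same projection to the rows below $\xi$ on which $g(\cdot)(n)$ has different constant values. Two conditions with the same projection to $\bbP_\xi$ would then decide $\dot x(n)$ differently.
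\end{proof}

\section{Canonical functions}\label{S.canonical}

Fix P-points $\cU$ and $\cV$ and countable structures $A_n$ and $B_n$ of the same language. Let $M:=\prod_{\cU}A_n$ and $N:=\prod_{\cV}B_n$.

An \emph{$M$-valued function} on $X_Z$ is a continuous map $g\colon X_Z\to(\prod_nA_n)^J$, where $J$ is countable and each $A_n$ is discrete. We write $g_n(t)\in A_n^J$ for the $n$-th term, and also use $g(t)$ for the corresponding $J$-tuple in $M$. If $\psi(x_1,\dots,x_k)$ is a formula in $k$ blocks of variables indexed by $J$, let
\begin{align*}
\psi[g_n]&:=\{\bar t\in X_Z^k\mid A_n\models\psi(g_n(t^1),\dots,g_n(t^k))\},\\
\psi[g]&:=\{\bar t\in X_Z^k\mid M\models\psi(g(t^1),\dots,g(t^k))\}.
\end{align*}
The first set is clopen, while the second need not even have the property of Baire. The same definitions apply to $N$, with $\cV$ in place of $\cU$.

\begin{definition}
The function $g$ is \emph{canonical} if for all $\psi$ and $L$ we have
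\[
\psi[g_n]\cap R_L=\psi[g]\cap R_L\qquad\text{for $\cU$-almost all $n$.}
\]
Two canonical functions $g$ and $h$ on $X_Z$, with values in $M$ and $N$ and with the same index set $J$, are \emph{similar} if $\psi[g]=\psi[h]$ for all $\psi$.
\end{definition}

If $g$ is canonical, then $\psi[g]\cap R_L$ is clopen in $R_L$. Both notions are expressed by equalities between relatively clopen sets, so they remain true in forcing extensions, for new points as well as old ones. By Lemma~\ref{L.charts}(1), both are preserved under composition with a chart.

\begin{lemma}\label{L.canonical}
For every $g$ and $L$ there is a chart $\kappa$ that fixes $L$ and makes $g\circ\kappa$ canonical.
\end{lemma}

\begin{proof}
Enumerate the formulas as $\psi_i$. We build a sequence as in Lemma~\ref{L.charts}(3), with $L_0\supseteq L$. Given $\kappa_j$, choose a sufficiently large $L_j$. For $i\leq j$ and a tuple $\sigma_1,\dots,\sigma_k$ in $2^{L_j}$, the sets
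\[
\{d\mid(\kappa_j(d^{\sigma_1}),\dots,\kappa_j(d^{\sigma_k}))\in\psi_i[g_n]\},\qquad n\in\bbN,
\]
are clopen in the cube of $L_j$-transversals. Finitely many applications of Lemma~\ref{L.Laver} give a subcube on which a member of $\cU$ is homogeneous for each of these sequences. Let $\iota_j$ be the chart that Lemma~\ref{L.charts}(2) associates with this subcube.

The limit is $\kappa=\kappa_j\circ\iota_j\circ\rho_{j+1}$, and $\rho_{j+1}$ fixes $L_j$. So for $i\leq j$ the set $\psi_i[g_n\circ\kappa]\cap R_{L_j}$ is the same for almost all $n$.
\end{proof}

The next lemma moves information from one ultrafilter to the other.

\begin{lemma}\label{L.transfer}
Suppose that $g=(g^0,g^1)$ is a canonical $M$-valued function and $h^0$ is a canonical $N$-valued function similar to $g^0$. Then there are a chart $\kappa$ and an $N$-valued function $h^1$ such that $h:=(h^0\circ\kappa,h^1)$ is canonical and similar to $g\circ\kappa$.
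\end{lemma}

\begin{proof}
We describe a strategy for I in $G(\cV)$ that builds a sequence as in Lemma~\ref{L.charts}(3). Given $\kappa_j$, choose a sufficiently large $L_j$ and an $L_j$-transversal $(d_j^\sigma)$. Let $\theta_j$ be the conjunction of all instances of $\psi_i$ and $\neg\psi_i$, for $i\leq j$, that hold in $M$ of tuples from the finite family $(g(\kappa_j(d_j^\sigma)))_\sigma$. Write it as $\theta_j(\bar x,\bar y)$, where $\bar x$ corresponds to $g^0$ and $\bar y$ to $g^1$.

By similarity, the family $(h^0(\kappa_j(d^\sigma_j)))_\sigma$ satisfies $(\exists\bar y)\theta_j$ in $N$. Player I plays the set of those $n$, not yet played by II, for which the same is true in $B_n$. Let $a_j$ be the answer. For $n\in a_j$ fix witnesses $(b_n^\sigma)_\sigma$ in $B_n$, and put $h^1_n(t):=b_n^\sigma$ for $t\in[\sigma]$.

Next, use Lemma~\ref{L.charts}(2) to choose $\iota_j$ that fixes $L_j$ and maps each $[\sigma]$ into a small neighbourhood of $d_j^\sigma$. We take these neighbourhoods so small that, for all $n\in a_j$, the components of $h^0_n\circ\kappa_j$ that occur in $\theta_j$ are constant on them.

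Fix a play in which II wins, let $\kappa$ be the limit chart, and let $h^1_n$ be constant for $n\notin\bigcup_ja_j$. For a tuple $\bar t$, let $d_j(\bar t)$ be the tuple of those $d_j^\sigma$ that lie in the same $L_j$-cells as the entries of $\bar t$. For $i\leq j$ and $n\in a_j$ the construction gives
\begin{equation}\label{Eq.transfer}
\bar t\in\psi_i[h_n]\iff\kappa_j(d_j(\bar t))\in\psi_i[g].
\end{equation}

Now fix $i$ and $l$. If $\bar t\in R_{L_l}$ and $j\geq l$, then $d_j(\bar t)\in R_{L_l}$. Hence $\kappa_j(d_j(\bar t))$ and $\kappa(\bar t)$ both belong to the compact set $\kappa_l[R_{L_l}]$, and their corresponding entries are within $2^{-j}$ of each other. By Lemma~\ref{L.charts}(1), the trace of $\psi_i[g]$ on this compact set is relatively clopen. So for all large $j$, uniformly in $\bar t\in R_{L_l}$, the right-hand side of \eqref{Eq.transfer} is equivalent to $\bar t\in\psi_i[g\circ\kappa]$. Every tail of $\bigcup_ja_j$ belongs to $\cV$, and the lemma follows.
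\end{proof}

\section{Extending isomorphisms of dependent ultraproducts}\label{S.dependent}

In this section $\cU$, $\cV$, $(A_n)$, and $(B_n)$ belong to $V$. The ultraproducts $M$ and $N$ are computed in the iterated Sacks model, and their theories are assumed to be dependent. Let $M_\alpha$ be the set of elements of $M$ that have a representative in $V_\alpha$, and define $N_\alpha$ in the same way. By \L o\'s's theorem these are elementary submodels. Our goal is the following.

\begin{prop}\label{P.extend}
Every isomorphism $M_0\to N_0$ that belongs to $V$ extends to an isomorphism $M\to N$.
\end{prop}

The first lemma says that the type of a canonical name over $M_\xi$ is locally constant near the generic point. It plays the role that finite alternation plays for indiscernible sequences.

\begin{lemma}\label{L.local}
Suppose that $s$ is the generic point of a chart on $Z$, that $g\in V$ is canonical on $X_Z$, that $\xi\in Z$, and that $b$ is a tuple in $M_\xi$. For every $\varphi$ there is a neighbourhood $O$ of $s$ such that
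\[
M\models\varphi(g(t),b)\leftrightarrow\varphi(g(s),b)
\]
for all $t\in O$ with $t\rs\xi=s\rs\xi$.
\end{lemma}

\begin{proof}
Let $X':=\{t\mid t\rs\xi=s\rs\xi\}$, and fix a representative $(b_n)\in V_\xi$ of $b$. Call a cell \emph{split} if, for $\cU$-almost all $n$, the formula $\varphi(g_n(t),b_n)$ takes both truth values as $t$ ranges over its intersection with $X'$. Let $K$ be the set of $t\in X'$ such that every cell containing $t$ is split. This is a closed set coded in $V_\xi$. It suffices to prove that $s\notin K$.

Suppose that $t^1,\dots,t^k\in K$ are distinct in row $\xi$. Choose $L$ that separates them in this row, and let $O_i$ be the intersection of $X'$ with the $L$-cell of $t^i$. Then $\prod_iO_i\subseteq R_L$. Since $g$ is canonical, after enlarging $L$ we may assume that, for almost all $n$, each set $\varphi_\eta[g_n]$ includes $\prod_iO_i$ or is disjoint from it.

The cells are split. So for almost all $n$, every $\varphi_\eta[g_n]$ meets $\prod_iO_i$, with $b_n$ as the witness. Therefore $\varphi$ shatters $(g(t^1),\dots,g(t^k))$ in $M$, and dependence bounds $k$.

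The projection of $K$ to row $\xi$ is thus a finite closed set coded in $V_\xi$. All of its elements lie in $V_\xi$, and \eqref{Eq.generic} implies $s\notin K$.
\end{proof}

Fix $\delta<\omega_2$ that is a successor or has cofinality $\omega$. Suppose that for $\xi<\delta$ we are given $\bbP_\xi$-names for isomorphisms $f_\xi\colon M_\xi\to N_\xi$, forced to form an increasing chain. Let $f:=\bigcup_{\xi<\delta}f_\xi$. For tuples $c$ in $M$ and $d$ in $N$, write $c\equiv_fd$ if
\[
M\models\varphi(c,b)\iff N\models\varphi(d,f(b))
\]
for all $\varphi$ and all $b$ in the domain of $f$. In the next two lemmas we force with $\bbP_\delta$.

Suppose that $g$ is canonical on a chart on $Z$ with generic point $s$. Fix a countable dense $D\subseteq X_Z$ in $V$. For $\xi\in Z$ and $u\in D$, let $t^{\xi,u}$ agree with $t$ below $\xi$ and with $u$ on the other rows. Define the \emph{samples}
\[
g^{\xi,u}(t):=g(t^{\xi,u}).
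\]
The tuple $g^{\xi,u}(s)$ is represented in $V_\xi$. Fix a $\bbP_\xi$-name $\dot e^{\xi,u}$ for a representative of its image under $f_\xi$. Since the points $s^{\xi,u}$ are dense in $\{t\mid t\rs\xi=s\rs\xi\}$, Lemma~\ref{L.local} says that the type of $g(s)$ over $M_\xi$ is the limit of the types of the samples as $s^{\xi,u}\to s$.

\begin{lemma}\label{L.similar}
Suppose that $g$ and $h$ are canonical functions on a chart, with values in $M$ and $N$, and that the chart forces $g(s)\equiv_fh(s)$. Then $g$ and $h$ are similar.
\end{lemma}

\begin{proof}
We prove $\psi[g]=\psi[h]$ by induction on the number $k$ of blocks of variables in $\psi$, simultaneously for all charts and all $g$ and $h$. For $k=1$ both sets are clopen, and a cell on which they differed would force $g(s)\not\equiv_fh(s)$.

Let $k>1$, and suppose that $\bar t\in\psi[g]\setminus\psi[h]$; the other case follows by negating $\psi$. By the inductive hypothesis the entries of $\bar t$ are distinct. Choose $L$ such that $\bar t\in R_L$ and every $L$-regular tuple in the same $L$-cells as $\bar t$ belongs to $\psi[g]\setminus\psi[h]$. For $i<k$ let $\xi_i:=\Delta(t^i,t^k)$. We may assume that $\xi:=\xi_{k-1}$ is the largest of these rows.

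By Lemmas~\ref{L.reading} and~\ref{L.canonical} there is a refinement that fixes $L$, with link $\pi\colon X_{Z'}\to X_Z$, on which each $\dot e^{\xi,u}$ is read by a function $h^u$ and both
\[
g^+:=(g\circ\pi,\,(g^{\xi,u}\circ\pi)_{u\in D})\qquad\text{and}\qquad h^+:=(h\circ\pi,\,(h^u)_{u\in D})
\]
are canonical. The new components of $g^+$ and $h^+$ depend only on the rows below $\xi$. At the generic point they correspond to each other under $f$. So the inductive hypothesis applies to $g^+$ and $h^+$.

Pass to an extension in which the generic point $s'$ of the refinement lies in the $L$-cell of $t^k$, and let $s:=\pi(s')$. For $i<k$, let $w^i\in X_{Z'}$ agree with $s'$ below $\xi_i$ and with $t^i$, extended by zeros, on the other rows. Then $w^i\in V_\xi$. The tuple $(w^1,\dots,w^{k-1},s')$ has the same values of $\Delta$ and the same $L$-cells as $\bar t$. It is therefore $L$-regular, and so is its image under $\pi$. With $b:=(g(\pi(w^i)))_{i<k}$ and $b':=(h(\pi(w^i)))_{i<k}$, we get
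\[
M\models\psi(b,g(s))\qquad\text{and}\qquad N\models\neg\psi(b',h(s)).
\]
Here $b$ lies in $M_\xi$ and $b'$ lies in $N_\xi$. The second statement implies that $M\models\neg\psi(f^{-1}(b'),g(s))$. By Lemma~\ref{L.local}, a single sample $g^{\xi,u}(s)$ can replace $g(s)$ in both statements about $M$. Applying $f$ to the second one, we obtain
\[
M\models\psi(b,g^{\xi,u}(s))\qquad\text{and}\qquad N\models\neg\psi(b',h^u(s')).
\]
Since $w^{k-1}\rs\xi=s'\rs\xi$, we have $g^{\xi,u}(s)=g^{\xi,u}(\pi(w^{k-1}))$ and $h^u(s')=h^u(w^{k-1})$. Thus $g^+$ and $h^+$ disagree on a formula at the $(k-1)$-tuple $(w^1,\dots,w^{k-1})$. The inductive hypothesis persists to the extension, and this is a contradiction.
\end{proof}

\begin{lemma}\label{L.step}
In $V_\delta$, if $c$ and $d$ are countable tuples in $M_\delta$ and $N_\delta$ with $c\equiv_fd$, then for every $a\in M_\delta$ there is $a'\in N_\delta$ such that $ca\equiv_fda'$.
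\end{lemma}

\begin{proof}
Fix names and a condition that forces $\dot c\equiv_f\dot d$. Below it, choose a chart on $Z$ and a canonical $g$ that reads $\dot c\dot a$. We can arrange that every ordinal below $\delta$ is at most some element of $Z$. Form the samples $g^{\xi,u}$ and the names $\dot e^{\xi,u}$ for all $\xi\in Z$ and $u\in D$.

Pass to a refinement, with link $\pi$, on which $\dot d$ and all $\dot e^{\xi,u}$ are read by a canonical function $h^0$, and on which
\[
g^+:=(g\circ\pi,\,(g^{\xi,u}\circ\pi)_{\xi,u})
\]
is canonical. Write $g^+=(g^0,g^1)$, where $g^1$ is the component that reads $\dot a$. By Lemma~\ref{L.similar}, $g^0$ and $h^0$ are similar. Apply Lemma~\ref{L.transfer} and absorb the new chart into the refinement and its link. We obtain a canonical function
\[
h^+=(h,\,(h^{\xi,u})_{\xi,u})
\]
similar to $g^+$, such that $h^{\xi,u}$ reads $\dot e^{\xi,u}$ and $h$ reads $\dot d$ followed by one more element.

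Let $s'$ be the generic point of the refinement and $s:=\pi(s')$. It remains to prove that $g(s)\equiv_fh(s')$. If this fails, there are $\xi\in Z$, $b$ in $M_\xi$, and $\varphi$ such that
\[
M\models\varphi(g(s),b)\qquad\text{and}\qquad N\models\neg\varphi(h(s'),f(b)).
\]
Apply Lemma~\ref{L.local} to each of these statements, obtaining neighbourhoods $O$ of $s$ and $O'$ of $s'$. We may assume that they are open and $\pi[O']\subseteq O$.

Fix any $k$. Choose $t^1,\dots,t^k\in O'$ that agree with $s'$ below $\xi$ and are distinct in row $\xi$. The points $\pi(t^i)$ lie in $O$, agree with $s$ below $\xi$, and are distinct in row $\xi$. Choose $u_i\in D$ such that $v^i:=s^{\xi,u_i}$ lies in $O$ and is close to $\pi(t^i)$. Since $g$ is canonical, we can take these points so close that replacing any number of the $\pi(t^i)$ by the corresponding $v^i$ does not affect membership in any of the sets $\varphi_\eta[g]$.

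In $N$, the formula $\varphi(x,f(b))$ fails for each $h(t^i)$. It holds for each $h^{\xi,u_i}(s')$, because this tuple is $f(g(v^i))$. So for every $\eta$, the tuple whose $i$-th entry is $h^{\xi,u_i}(s')$ for $i\in\eta$ and $h(t^i)$ for $i\notin\eta$ satisfies $\varphi_\eta$. Now use the similarity of $g^+$ and $h^+$ at $(s',t^1,\dots,t^k)$. It shows that the tuple whose $i$-th entry is $g(v^i)$ for $i\in\eta$ and $g(\pi(t^i))$ for $i\notin\eta$ satisfies $\varphi_\eta$ in $M$. By the choice of the $v^i$, so does $(g(\pi(t^i)))_{i\leq k}$.

This last tuple does not depend on $\eta$, and it is therefore shattered by $\varphi$. Since $k$ was arbitrary, this contradicts dependence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.extend}]
Working in $V$, we recursively choose $\bbP_\delta$-names for an increasing chain of isomorphisms $f_\delta\colon M_\delta\to N_\delta$, for $\delta\leq\omega_2$, starting with the given one. At a limit of uncountable cofinality, (S1) shows that the union of the earlier maps will do.

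At every other stage $\delta>0$, the union $f$ belongs to $V_\delta$, where CH holds. Lemma~\ref{L.step} and its mirror image allow a back-and-forth construction of length $\omega_1$ in $V_\delta$. It extends $f$ to an isomorphism $M_\delta\to N_\delta$, and we let $f_\delta$ name such an extension.
\end{proof}

\section{Recovering the ultrafilter}\label{S.recover}

We now turn to the negative results. The first lemma says that membership in one P-point cannot be imitated on all subcubes by a limit of clopen sets along an unrelated P-point.

\begin{lemma}\label{L.two}
Suppose that $\cW$ is a P-point on $Z\times\bbN$, that $\cV$ is a P-point not nearly coherent with $\cW$, and that the sets $C_m\subseteq X_Z$ are clopen. Then there are a cube $P$, a value $i\in\{0,1\}$, and sets $Y'\in\cW$ and $Y\in\cV$ such that every $t\in P$ is constantly $i$ on $Y'$ and satisfies $1_{C_m}(t)=1-i$ for all $m\in Y$.
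\end{lemma}

\begin{proof}
Assume that there is no such cube for $i=0$. Fix $K\in\cW$ whose complement is infinite in every row. We describe a strategy for I in $G(\cV,\cW)$. It builds a fusion sequence in which each cube $P_j$ is a union of $L_j$-cells, starting with $P_0:=X_Z$.

Given $P_j$, set all bits in $K\setminus L_j$ to $0$. The resulting cube meets all $L_j$-cells of $P_j$. Shrink it cell by cell, using Lemma~\ref{L.Laver}, to obtain a cube $P'$ and a set $Y_j\in\cV$ that is homogeneous on the intersection of $P'$ with each of these cells. By our assumption, $P'\cap C_m=\emptyset$ for all $m\in Y_j$. Player I plays $Y_j$, and II answers with $a_j$.

Choose a finite $L\supseteq L_j$ that determines the sets $C_m$ for $m\in a_j$, contains the first $j$ bits, and witnesses for $P'$ the splitting required in a fusion. Let $P''$ be the union of the $L$-cells that meet $P'$. Player I now plays $K\setminus L$, and II answers with $a_j'$. Let $P_{j+1}$ be obtained from $P''$ by setting the bits in $a'_j$ to $1$, and let $L_{j+1}:=L\cup a'_j$.

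By Lemma~\ref{L.game}, II wins some play against this strategy. Then $P:=\bigcap_jP_j$, $Y:=\bigcup_ja_j$, and $Y':=\bigcup_ja'_j$ are as required for $i=1$.
\end{proof}

Suppose that $\cU$ is an ultrafilter and $r$ is a sequence of positive integers with $\lim_{\cU}r=\infty$. For $x(n)\in r(n)$ and $y(n)\subseteq r(n)$, write $x\in_{\cU}y$ if $x(n)\in y(n)$ for $\cU$-almost all $n$. Define $<_{\cU}$ on $\prod_nr(n)$ in the same way. A relation $\lhd$ \emph{reduces} to a relation $E$ if there are maps $F$ and $F'$ such that
\[
x\lhd y\iff F(x)\mathrel{E}F'(y).
\]
No definability is required of these maps. Clearly $<_{\cU}$ reduces to $\in_{\cU}$. If a formula $\varphi$ has the independence property in $\prod_{\cU}A_n$, then by \L o\'s's theorem $\in_{\cU}$ reduces to $\varphi$ for a suitable $r$. The same holds for the order property and $<_{\cU}$.

\begin{prop}\label{P.reduce}
Let $\lhd$ be $\in_{\cU}$ in the iterated Sacks model, and $<_{\cU}$ in the side-by-side Sacks model.
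\begin{enumerate}
\item The relation $\lhd$ does not reduce to an analytic relation on $\bbN^\bbN$.
\item Suppose that $\cU$ and $\cV$ are P-points, which in the side-by-side case come from the ground model. Suppose also that $E_m\subseteq\bbN^2$ and that $\lhd$ reduces to the relation $E$ given by
\[
x\mathrel{E}y\iff\{m\mid(x(m),y(m))\in E_m\}\in\cV.
\]
Then $\cU$ and $\cV$ are nearly coherent.
\end{enumerate}
\end{prop}

\begin{proof}
In either part, let $F$ and $F'$ reduce $\lhd$ to $E$. In the side-by-side case of (2), $r$ tends to infinity on a ground-model member of $\cU$. Since the forcing is bounding, we can decrease $r$ and assume that $r\in V$.

By (S3), choose $W$ that contains $r$, the code of $E$ or the sequence $(E_m)$, and the restrictions of $F'$ and of the ultrafilters. Let $\bbQ$ be the forcing that leads from $W$ to the final model. In the iteration its conditions are the prisms of $W$, and we number its rows from $0$. In the product they are the cubes of $V$ supported outside of $S$.

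We first define a $\bbQ$-name $\dot c$ for an element of $\prod_nr(n)$. In the iteration, let $l(n)$ be largest with $2^{l(n)}\leq r(n)$, and let $\dot c(n)$ code $\bs_0\rs l(n)$. In the product, let $l(n)$ be largest with $2^{l(n)^2}\leq r(n)$, and fix a sequence of distinct rows $\xi_i\notin S$ in $V$. Order the arrays $(\bs_{\xi_i}\rs l(n))_{i<l(n)}$ by comparing them lexicographically at the \emph{largest} $i$ at which they differ. Let $\dot c(n)$ be the rank of the array in this order.

Choose a condition that forces the properties of the reduction and of its restriction to $W$, whose support $Z$ contains the rows just used, and on which $\dot F(\dot c)$ is read by a continuous function $h\in W$. Parametrize it by a chart $\iota$ with generic point $s$. In the product we take $\iota\in V$ to be a product of homeomorphisms such that the first bit of each row is $1$ exactly on the left side of the first splitting of that factor. In both cases $\iota$ maps subcubes to conditions; in the product these subcubes must lie in $V$.

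We claim that there are $b\in W$ and $\beta\colon\bbN\to Z\times\bbN$ in $W$, with $\beta$ not constant on any member of $\cU$, such that for $\cU$-almost all $n$ it is forced that
\begin{equation}\label{Eq.bit}
\dot c(n)\in b(n)\quad\text{(respectively, $\dot c(n)<b(n)$)}\quad\iff\quad s(\beta(n))=1.
\end{equation}

In the iteration, let $k(n)$ be the largest $i\leq l(n)$ such that $\iota(t)_0\rs l(n)$ determines $t_0(i)$. Let $\beta(n):=(0,k(n))$, and let $b(n)$ be the set of values that $\dot c(n)$ takes on points $t$ with $t(\beta(n))=1$.

In the product, let $k(n)$ be the largest $i<l(n)$ such that the factor in row $\xi_i$ splits below level $l(n)$. Let $\beta(n):=(\xi_{k(n)},0)$, and let $b(n)$ be the least value that $\dot c(n)$ takes on points $t$ with $t(\beta(n))=0$. The entries of the array with index above $k(n)$ are constant on the cube, and \eqref{Eq.bit} follows.

In both cases $k(n)\to\infty$ as $l(n)\to\infty$, which proves the claim.

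Let $\cW$ be the image of $\cU\cap W$ under $\beta$. The point of the choice of $W$ is that $F'(b)$ belongs to $W$ and is known without extending our condition. By \eqref{Eq.bit},
\begin{enumerate}
\item[$(*)$] a subcube all of whose points are constantly $i$ on a fixed member of $\cW$ forces that $h(s)\mathrel{E}F'(b)$ has truth value $i$.
\end{enumerate}

(1) The analytic set $\{t\mid h(t)\mathrel{E}F'(b)\}$ has the property of Baire. Its characteristic function therefore has a constant value $i$ on $[\sigma]\setminus H$, for some cell $[\sigma]$ and some meager $F_\sigma$ set $H$. By Shoenfield's theorem this remains true in the extension. In the product, (S2) lets us take $H$ coded in $V$, and then the following choices are made in $V$.

By the usual description of meager sets (\cite[\S 2.2]{BJ}), the bits outside of the domain of $\sigma$ can be partitioned into finite sets $K_j$, with patterns $\epsilon_j\in2^{K_j}$, so that a point of $[\sigma]$ that extends infinitely many $\epsilon_j$ is not in $H$. By merging these sets we can arrange that each row meets all but finitely many of them.

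Divide the $K_j$ into three classes according to $j$ modulo $3$. The union of one class belongs to $\cW$; set its bits to $1-i$. Follow the patterns $\epsilon_j$ on a second class, and leave the bits of the third class free. This defines a subcube of $[\sigma]\setminus H$, which forces the truth value $i$. This contradicts $(*)$.

(2) The sets $C_m:=\{t\mid(h(t)(m),F'(b)(m))\in E_m\}$ are clopen. By $(*)$, no cube satisfies the conclusion of Lemma~\ref{L.two}. In the iteration, that lemma applied in $W$ shows that $\cW$ and $\cV$ are nearly coherent. Since $\beta$ is finite-to-one on a member of $\cU$, so are $\cU$ and $\cV$.

In the product we have $\beta\in V$, but the sequence $(C_m)$ may lie in $W\setminus V$. Choose a cube supported in $S$ that reads this sequence continuously and forces the equivalence of $\{e\mid s(e)=1\}\in\beta(\cU)$ and $\{m\mid s\in C_m\}\in\cV$ below our condition. Adjoining its rows to $Z$ turns $(C_m)$ into a sequence of clopen sets that lies in $V$. Now apply Lemma~\ref{L.two} in $V$.
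\end{proof}

\section{Proofs of the main results}\label{S.proofs}

Under CH there are $2^{\aleph_1}$ pairwise nonisomorphic selective ultrafilters. By \S\ref{S.games} and \S\ref{S.facts}, in both Sacks models they generate $\aleph_1$-generated selective ultrafilters, no two of which are nearly coherent.

\begin{proof}[Proof of Theorem~\ref{T.A}]
Assume (1), and fix $M=\prod_{\cU}A_n$ and $N=\prod_{\cV}B_n$ as in (2). By (S1), (S3), and the preservation of P-points, we may change the ground model and assume that it contains the two sequences of structures and P-points that generate $\cU$ and $\cV$. Since CH holds there, $M_0$ and $N_0$ are isomorphic by Keisler's theorem. Proposition~\ref{P.extend} gives $M\cong N$.

To see that (2) implies (3), take the ultrapowers of a countable model of $T$ associated with two nonisomorphic selective ultrafilters.

Finally, suppose that $\varphi$ has the independence property in $T$ and that $\prod_{\cU}A_n\cong\prod_{\cV}B_n$ are as in (2). Then $\in_{\cU}$ reduces to the relation defined by $\varphi$ in $\prod_{\cV}B_n$. Since the $B_n$ are countable, this relation is of the form considered in Proposition~\ref{P.reduce}(2). So $\cU$ and $\cV$ are nearly coherent, and (3) fails.
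\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.B}]
Ultrapowers of a stable countable structure are isomorphic in ZFC (\cite[Theorem~5.6]{FHS}), so (1) implies (2). Clearly (2) implies (3). If $\varphi$ has the order property in $A$ and $\prod_{\cU}A\cong\prod_{\cV}A$, then $<_{\cU}$ reduces to the relation defined by $\varphi$ in $\prod_{\cV}A$. Proposition~\ref{P.reduce}(2) now shows that (3) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.C}]
Isomorphic ultrafilters give isomorphic ultrapowers, and nearly coherent selective ultrafilters are isomorphic. So both parts follow from Theorems~\ref{T.A} and~\ref{T.B}. The theory of $(\bbN,\leq)$ is dependent and unstable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.D}]
By Proposition~\ref{P.reduce}(1), in neither model does any $\in_{\cU}$ reduce to an analytic relation.

(1) We use three facts about $A:=\prod_{\Fin}A_n$, the last two of which go back to Palyutin. If its theory is stable, then $A$ is isomorphic to an ultrapower (\cite[Corollary~3]{DFV}). If its theory is unstable, then it has the independence property (\cite[\S 2]{DFV}). Every formula is equivalent in $A$ to a Boolean combination of formulas that hold in $A$ exactly when they hold in all but finitely many factors (\cite[\S 2]{DFV}).

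By the third fact, every definable relation on $A$ lifts to a Borel relation on $\prod_nA_n$. So an isomorphism between an unstable $A$ and an ultraproduct associated with $\cU$ would reduce some $\in_{\cU}$ to a Borel relation.

(2) The algebra $\cP(\bbN)/\cI$ is infinite, so its order has the independence property. This order lifts to the analytic relation $x\setminus y\in\cI$, and we conclude as in (1).
\end{proof}

\section{Concluding remarks and questions}\label{S.concluding}

In the negative halves of Theorems~\ref{T.A} and~\ref{T.B} we used only that the isomorphism is an elementary embedding. Thus in the iterated model, the ultrapowers of a structure with the independence property associated with nonisomorphic selective ultrafilters do not even embed elementarily into one another.

The difference between the two models can be located precisely. In a prism, two points that differ in one row can be treated independently in all later rows, and Lemma~\ref{L.canonical} exploits this. A cube offers no such freedom, and the reverse lexicographic order used in Proposition~\ref{P.reduce} encodes the ultrafilter on every subcube.

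Here is an application of Theorem~\ref{T.A}. For a positive infinite $\rho\in\prod_{\cU}\bbR$, the \emph{Robinson field} is the residue field of the convex hull of $\mathbb Z[\rho]$, with the valuation induced by $-\log_\rho|x|$. These fields coordinatize the asymptotic cones of semisimple Lie groups, and there are $2^{\fc}$ of them when CH fails (\cite{KSTT}). In the iterated Sacks model, all Robinson fields associated with P-points are isomorphic as valued fields. Indeed, rounding $\rho$ to an integer and replacing $\bbR$ by the real algebraic numbers does not change the Robinson field, and the theory of a real closed field with a positive infinite constant is complete and dependent.

Countability of the factors was used in Lemma~\ref{L.transfer}, to make a name locally constant in each factor. Our proof therefore does not cover the hyperreal fields themselves.

\begin{quest}
Does Theorem~\ref{T.A} extend to structures on Polish spaces in which all definable relations are Borel? In particular, is $\prod_{\cU}\bbR\cong\prod_{\cV}\bbR$ for all P-points $\cU$ and $\cV$ in the iterated Sacks model?
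\end{quest}

The back-and-forth construction also depends on CH holding in the intermediate models.

\begin{quest}
Is the equivalence in Theorem~\ref{T.A} consistent with $\fc>\aleph_2$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set theory: on the structure of the real line}, A K Peters, 1995.

\bibitem{Ba} J. E. Baumgartner, \emph{Sacks forcing and the total failure of Martin's axiom}, Topology Appl. \textbf{19} (1985), 211--225.

\bibitem{BL} J. E. Baumgartner and R. Laver, \emph{Iterated perfect-set forcing}, Ann. Math. Logic \textbf{17} (1979), 271--288.

\bibitem{Bl} A. Blass, \emph{Near coherence of filters. I. Cofinal equivalence of models of arithmetic}, Notre Dame J. Formal Logic \textbf{27} (1986), 579--591.

\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model theory}, third ed., North-Holland, 1990.

\bibitem{CP} K. Ciesielski and J. Pawlikowski, \emph{The Covering Property Axiom, CPA}, Cambridge Tracts in Mathematics, vol.~164, 2004.

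\bibitem{DFV} B. De Bondt, I. Farah, and A. Vignati, \emph{Saturation of reduced products}, arXiv:2401.12539.

\bibitem{DH} A. Dow and K. P. Hart, \emph{Applications of another characterization of $\beta\bbN\setminus\bbN$}, Topology Appl. \textbf{122} (2002), 105--133.

\bibitem{Ei} T. Eisworth, \emph{Near coherence and filter games}, Arch. Math. Logic \textbf{40} (2001), 235--242.

\bibitem{FHS} I. Farah, B. Hart, and D. Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. \textbf{201} (2014), 477--505.

\bibitem{FS1} I. Farah and S. Shelah, \emph{A dichotomy for the number of ultrapowers}, J. Math. Log. \textbf{10} (2010), 45--81.

\bibitem{FS2} I. Farah and S. Shelah, \emph{Between reduced powers and ultrapowers, II}, arXiv:2011.07352.

\bibitem{GS} M. Golshani and S. Shelah, \emph{The Keisler--Shelah isomorphism theorem and the continuum hypothesis}, Fund. Math. \textbf{260} (2023), 59--66.

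\bibitem{Go} T. Goto, \emph{Keisler's theorem and cardinal invariants}, J. Symb. Log. \textbf{89} (2024), 905--917.

\bibitem{Ka} V. Kanovei, \emph{On non-wellfounded iterations of the perfect set forcing}, J. Symbolic Logic \textbf{64} (1999), 551--574.

\bibitem{KSTT} L. Kramer, S. Shelah, K. Tent, and S. Thomas, \emph{Asymptotic cones of finitely presented groups}, Adv. Math. \textbf{193} (2005), 142--173.

\bibitem{La} R. Laver, \emph{Products of infinitely many perfect trees}, J. London Math. Soc. (2) \textbf{29} (1984), 385--396.

\bibitem{Ma} K. Mazur, \emph{$F_\sigma$-ideals and $\omega_1\omega_1^*$-gaps in the Boolean algebras $P(\omega)/I$}, Fund. Math. \textbf{138} (1991), 103--111.

\bibitem{Sh326} S. Shelah, \emph{Vive la diff\'erence I: nonisomorphism of ultrapowers of countable models}, Set theory of the continuum, MSRI Publ., vol.~26, Springer, 1992, pp.~357--405.

\bibitem{Sh900} S. Shelah, \emph{Dependent theories and the generic pair conjecture}, Commun. Contemp. Math. \textbf{17} (2015), 1550004.

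\bibitem{SS} S. Shelah and J. Stepr\=ans, \emph{Non-trivial homeomorphisms of $\beta\bbN\setminus\bbN$ without the continuum hypothesis}, Fund. Math. \textbf{132} (1989), 135--141.

\bibitem{Si} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic, vol.~44, Cambridge University Press, 2015.

\bibitem{Za} J. Zapletal, \emph{Preserving P-points in definable forcing}, Fund. Math. \textbf{204} (2009), 145--154.

\end{thebibliography}

\end{document}
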